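\documentclass[11pt,journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\var}{var}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Nt}{n_\mathrm{t}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oK}{\bar K}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The MIMOME Wiretap Channel at Fixed Error and Leakage:\\
The Optimal Code Size to Within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest number $M^*$ of messages that can be sent in $n$ uses of the multi-antenna Gaussian wiretap channel, with error probability $\eps$ and total variation leakage $\delta$, is determined to within a constant factor. Under a power constraint on each codeword, for all channel matrices with positive secrecy capacity $C$ and all $\eps,\delta>0$ with $\eps+\delta<1$,
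\[
\log M^*=nC+\sqrt n\,S(\eps,\delta)+\tfrac12\log n+O(1),
\]
where $S$ is explicit. No degradedness is assumed. The first term is the capacity found by Khisti and Wornell and by Oggier and Hassibi. In the single-antenna case the second term closes the gap between the bounds of Yang, Schaefer and Poor. Their achievable coefficient is optimal exactly when an explicit inequality holds; otherwise it is better to send the message unprotected with a small probability. The converse combines channel enhancement, reverse hypercontractivity and a weighted anti-concentration inequality.

When only the expected power is constrained, the strong converse fails, and the capacity is determined as a function of $\eps$ and $\delta$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ntenna} arrays let a sender favor one receiver over another, and this advantage can be turned into secrecy without a shared key. The secrecy capacity measures the advantage in the limit of long codes. At a given blocklength part of it is spent on reliability and part on secrecy. This paper determines how much.

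The wiretap model is due to Wyner \cite{wyner}. Its capacity was found for general discrete channels in \cite{ck} and for the scalar Gaussian channel in \cite{lh}. For the multi-input, multi-output, multi-eavesdropper (MIMOME) channel, which in general is not degraded, Khisti and Wornell \cite{kw} and Oggier and Hassibi \cite{oh} showed by a minimax argument that Gaussian inputs are optimal. Liu and Shamai \cite{ls} gave another proof, based on the channel enhancement of \cite{wss}. These results identify $\log M^*$ up to $o(n)$ when error and leakage vanish.

For fixed error $\eps$ and leakage $\delta$ with $\eps+\delta<1$, a strong converse was proved for degraded channels in \cite{htw} and for general discrete channels in \cite{gw,tw}. Yang, Schaefer and Poor \cite{ysp} showed that for the scalar Gaussian channel, up to $O(\log n)$,
\begin{equation}
\sqrt{nV_\rr}\,\Phi^{-1}(\eps)+\sqrt{nV_\ee}\,\Phi^{-1}(\delta)
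\;\le\;\log M^*-nC\;\le\;\sqrt{nV_\mathrm{c}}\,\Phi^{-1}(\eps+\delta).
\label{eq:ysp}
\end{equation}
Here $\Phi$ is the normal distribution function, $V_\rr$ and $V_\ee$ are the dispersions of the two links, and $V_\mathrm{c}$ is the variance of a conditional information density. They closed the corresponding gap for discrete channels whose main link is deterministic. Luzzi and Bioglio \cite{lb} conjectured from experiments on erasure channels that the lower bound is the tighter of the two.

Without an eavesdropper, the scalar Gaussian channel is understood up to $O(1)$, the third term being $\frac12\log n$ \cite{ppv,tt-awgn}. We reach the same precision for every MIMOME channel. To our knowledge, an expansion of this precision is new even with one antenna at each terminal.

Our converse uses Borell's reverse hypercontractivity \cite{borell}, which Liu, van Handel and Verd\'u \cite{lvv} developed into a tool for second-order converses. Recent preprints of Cao \cite{cao} and Tan \cite{tan} treat second-order terms in neighboring secrecy and broadcast problems and also refer to this tool. We have not compared our arguments with their full texts, and claim no priority over them for second-order statements about degraded models. Other borrowed ideas are credited where they are used.

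Sections~\ref{sec:notation} and~\ref{sec:model} fix the notation and the model, and Section~\ref{sec:results} states the results. Section~\ref{sec:prelim} collects three preliminary lemmas. Sections~\ref{sec:converse} and~\ref{sec:ach} prove the converse and achievability parts of the expansion, and Section~\ref{sec:expected} treats the expected power constraint. Section~\ref{sec:concl} lists what remains open.

\section{Notation}
\label{sec:notation}

Logarithms are natural. For complex matrices, $A^\dagger$ is the conjugate transpose, $\langle A,B\rangle=\mathrm{Re}\tr(A^\dagger B)$, $\|A\|$ is the Frobenius norm and $\|A\|_2$ is the spectral norm. The semidefinite order is $\preceq$. A \emph{standard} Gaussian matrix has independent $\CN(0,1)$ entries. The real standard normal density is $\phi$, total variation distance is $\TV(p,q)=\int(p-q)^+$, and $\one\{\cdot\}$ is an indicator.

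The letter $c$ denotes a positive constant that may change from line to line. Such constants, and those in $O(\cdot)$, may depend on the channel, the power, $\eps$ and $\delta$, but not on $n$, the code or the codeword. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. Throughout, $n$ is sufficiently large.

\section{Channel and System Model}
\label{sec:model}

Over a block of $n$ channel uses the sender transmits $X\in\mathbb C^{\Nt\times n}$. The intended receiver and the eavesdropper observe
\[
Y_\rr=H_\rr X+N_\rr,\qquad Y_\ee=H_\ee X+N_\ee ,
\]
where $N_\rr,N_\ee$ are standard Gaussian and the matrices $H_\rr,H_\ee$ are fixed and known to everyone. Put $K_X=XX^\dagger/n$ and $\cK_P=\{K\succeq0:\tr K\le P\}$.

A code consists of a randomized encoder, which maps a uniform message $w\in\{1,\dots,M\}$ to $X$, and a decoder $\hat w(Y_\rr)$. Except in Theorem~\ref{thm:expected} we require $K_X\in\cK_P$ for every codeword, as in \cite{ppv,ysp}. Let $M^*_{\rm avg}(n,\eps,\delta)$ be the largest $M$ for which a code has
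\[
\Pr[\hat w\ne w]\le\eps,\qquad \frac1M\sum_w\TV(p_{Y_\ee|w},p_{Y_\ee})\le\delta .
\]
Define $M^*_{\max}\le M^*_{\rm avg}$ by imposing both bounds on each message separately.

For a channel matrix $H$ and $K\succeq0$, let
\[
\Sigma=I+HKH^\dagger,\qquad I_H(K)=\log\det\Sigma,\qquad V_H(K)=\tr(I-\Sigma^{-2}).
\]
We abbreviate $I_{H_\rr}$ to $I_\rr$, and so on. The secrecy capacity \cite{kw,oh} and the ordinary capacity of the main link are
\begin{equation}
C=C(P)=\max_{K\in\cK_P}\,[I_\rr(K)-I_\ee(K)],\qquad C_0=C_0(P)=\max_{K\in\cK_P}I_\rr(K).
\label{eq:C}
\end{equation}
When $C>0$ the first maximum has a unique maximizer $\oK$, and
\[
\sigma_\rr=\sqrt{V_\rr(\oK)},\qquad\sigma_\ee=\sqrt{V_\ee(\oK)}
\]
satisfy $\sigma_\rr>\sigma_\ee$; see Lemma~\ref{lem:enh}. Note that $\sigma_\ee=0$ exactly when $H_\ee\oK=0$, and that $C=C_0$ forces $\sigma_\ee=0$.

\section{Summary of Main Results}
\label{sec:results}

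\subsection{The Optimal Code Size}

\begin{thm}
\label{thm:main}
Let $C>0$, $\eps,\delta>0$ and $\eps+\delta<1$. Then both $M^*=M^*_{\rm avg}$ and $M^*=M^*_{\max}$ satisfy
\begin{equation}
\log M^*(n,\eps,\delta)=nC+\sqrt n\,S(\eps,\delta)+\tfrac12\log n+O(1),
\label{eq:main}
\end{equation}
where
\begin{equation}
S(\eps,\delta)=
\begin{cases}
\displaystyle\max_{0\le\beta<\delta}\left[\sigma_\rr\Phi^{-1}\Bigl(\frac{\eps}{1-\beta}\Bigr)+\sigma_\ee\Phi^{-1}\Bigl(\frac{\delta-\beta}{1-\beta}\Bigr)\right],&\sigma_\ee>0,\\[3mm]
\displaystyle\sigma_\rr\Phi^{-1}\Bigl(\frac{\eps}{1-\delta}\Bigr),&\sigma_\ee=0,\ C<C_0,\\[3mm]
\sigma_\rr\Phi^{-1}(\eps),&C=C_0 .
\end{cases}
\label{eq:S}
\end{equation}
In the first case the maximizer is unique, and it is $\beta=0$ if and only if
\begin{equation}
\frac{\sigma_\rr\,\eps}{\phi(\Phi^{-1}(\eps))}\le\frac{\sigma_\ee\,(1-\delta)}{\phi(\Phi^{-1}(\delta))}.
\label{eq:nomix}
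\end{equation}
\end{thm}

We add four remarks. First, $\beta$ is the probability with which the sender gives up secrecy and uses an ordinary code, for which errors are negligible. Under \eqref{eq:nomix} this option is not used, and
\[
S=\sigma_\rr\Phi^{-1}(\eps)+\sigma_\ee\Phi^{-1}(\delta).
\]
So the coefficient in the lower bound of \eqref{eq:ysp} is optimal under \eqref{eq:nomix} and strictly suboptimal otherwise. For $\eps=\delta$ the condition reads $\eps\le\sigma_\ee/(\sigma_\rr+\sigma_\ee)$.

Second, the gap in \eqref{eq:ysp} can be large. For a scalar channel with signal-to-noise ratios $3$ and $1$ we have $V_\rr=V_\mathrm{c}=15/16$ and $V_\ee=3/4$. At $\eps=\delta=10^{-3}$ the upper bound in \eqref{eq:ysp} has coefficient about $-2.79$, whereas $S\approx-5.67$.

Third, the choice $H_\ee=0$ shows that the third term is $\frac12\log n$ for multi-antenna and parallel Gaussian channels without secrecy. For parallel channels its achievability is in \cite{tt-awgn}, where the matching converse was left open.

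Finally, the excluded cases are degenerate. If $C=0$, then $H_\rr^\dagger H_\rr\preceq H_\ee^\dagger H_\ee$, so the eavesdropper can simulate the decoder and $M^*\le1/(1-\eps-\delta)$. If $\eps+\delta>1$, randomizing between silence and an ordinary code achieves the rate $C_0$; cf.~\cite{htw}.

\subsection{The Expected Power Constraint}

The model of \cite{kw} requires only $\E\|X\|^2\le nP$. Under this constraint, call $R$ \emph{$(\eps,\delta)$-achievable} if some sequence of codes has $\liminf\frac1n\log M\ge R$, with limit superior of the average error at most $\eps$ and of the average leakage at most $\delta$. Let
\[
P_\mathrm{s}(R)=\inf\{P':C(P')\ge R\},\qquad P_0(R)=\inf\{P':C_0(P')\ge R\},
\]
with $\inf\emptyset=\infty$.

\begin{thm}
\label{thm:expected}
Let $C>0$, $\eps,\delta\ge0$ and $\eps+\delta<1$. A rate $R>0$ is $(\eps,\delta)$-achievable under the expected power constraint if and only if
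\begin{equation}
(1-\eps-\delta)P_\mathrm{s}(R)+\delta P_0(R)\le P .
\label{eq:expected}
\end{equation}
For $\delta=0$ the condition remains necessary if the leakage requirement is replaced by $I(w;Y_\ee)/n\to0$.
\end{thm}

At $\eps=\delta=0$ this is the capacity formula $R\le C(P)$ of \cite{kw}. At $\delta=0$ the capacity is $C(P/(1-\eps))$, in analogy with the case without secrecy \cite{pol}.

\section{Preliminary Analysis}
\label{sec:prelim}

\subsection{A Strictly Degraded Enhancement}

The first lemma is the enhancement of \cite{wss,ls}, arranged as a gift of extra receive antennas. What matters for us is that the degradation and the concavity are both strict. The proof is in Appendix~\ref{app:enh}.

\begin{lemma}
\label{lem:enh}
Let $C>0$ and let $\oK$ attain $C$ in \eqref{eq:C}. Rows can be appended to $H_\rr$ to give a matrix $H_+$ such that:
\begin{enumerate}
\item[(a)] $H_\ee=AH_+$ for some $A$ with $\|A\|_2<1$;
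\item[(b)] $I_+(\oK)=I_\rr(\oK)$ and $V_+(\oK)=V_\rr(\oK)>V_\ee(\oK)$;
\item[(c)] $\tr\oK=P$, the function $F=I_+-I_\ee$ has gradient $\lambda I$ at $\oK$ with $\lambda>0$, and for some $\kappa>0$,
\[
F(K)\le C-\kappa\|K-\oK\|^2\qquad\text{for all }K\in\cK_P .
\]
\end{enumerate}
\end{lemma}

Since $I_\rr\le I_+$, part (c) shows that $\oK$ is unique.

\subsection{Information Densities}

Consider a channel $Y=HX+N$ with density $p(y|X)$. For $K\succeq0$ let $q_K$ be the density of $n$ independent $\CN(0,\Sigma)$ columns, and put
\begin{equation}
i_K(X;y)=\log\frac{p(y|X)}{q_K(y)}=n\log\det\Sigma+\langle y,\Sigma^{-1}y\rangle-\|y-HX\|^2 .
\label{eq:i}
\end{equation}

\begin{lemma}
\label{lem:be}
For fixed $X$, the variable $i_K(X;Y)$ has mean $nm$ and variance $ns^2$, where
\begin{equation}
m=I_H(K)+\langle\nabla I_H(K),K_X-K\rangle,\qquad
s^2=\tr\bigl[(I-\Sigma^{-1})^2+2\Sigma^{-2}HK_XH^\dagger\bigr].
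\label{eq:ms}
\end{equation}
In particular $s^2=V_H(K)$ if $K_X=K$. If $s>0$, then
\[
\Pr[i_K(X;Y)\le nm+as\sqrt n\,]=\Phi(a)+O(n^{-1/2})
\]
uniformly in $a$, $K$ and $X$.
\end{lemma}

\begin{IEEEproof}
Choose a basis in which $\Sigma$ is diagonal with entries $1+\lambda_j$, and let $\nu_j$ be the diagonal entries of $HK_XH^\dagger$. Rotating each row of $N$ separately shows that $i_K(X;Y)$ is distributed as a sum of $n$ independent copies of
\[
\sum_j\Bigl[\log(1+\lambda_j)+\frac{|\sqrt{\nu_j}+\xi_j|^2}{1+\lambda_j}-|\xi_j|^2\Bigr],
\]
with independent $\xi_j\sim\CN(0,1)$. As $\nabla I_H(K)=H^\dagger\Sigma^{-1}H$, this gives \eqref{eq:ms}. The summand lies in a fixed finite-dimensional space of polynomials, on which the $L^2$ and $L^3$ norms are equivalent. The Berry--Esseen theorem therefore applies with a uniform constant.
\end{IEEEproof}

\subsection{A Supporting Line}

The third lemma gives a dual description of $S$. It is proved in Appendix~\ref{app:line}.

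\begin{lemma}
\label{lem:line}
Let $\sigma_\rr>\sigma_\ee>0$. On $\{\eps,\delta>0,\ \eps+\delta<1\}$ the function $S$ is locally Lipschitz, and the last sentence of Theorem~\ref{thm:main} holds. For each such $(\eps,\delta)$ there is $\mu>0$ with $\eps+\mu\delta\le\min\{1,\mu\}$ and
\begin{equation}
\sigma_\rr a+\sigma_\ee b\ge S(\eps,\delta)\quad\Longrightarrow\quad\Phi(a)+\mu\Phi(b)\ge\eps+\mu\delta .
\label{eq:line}
\end{equation}
\end{lemma}

\section{Converse Analysis}
\label{sec:converse}

Consider a random code with $e^\theta$ codewords per message. Roughly, it leaks when the eavesdropper's information density exceeds $\theta$, and it errs when the receiver's falls below $\theta+\log M$. We show that \emph{every} code has such a threshold $\theta$. The threshold may depend on the message and the codeword, but not on the noise.

Give the receiver the enhanced output $Y_+=H_+X+N_+$, which contains $Y_\rr$. Error and leakage depend only on the marginal channels, so we may take
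\begin{equation}
Y_\ee=AY_++(I-AA^\dagger)^{1/2}N',
\label{eq:couple}
\end{equation}
with $N'$ standard and independent of everything else. Values of $Y_+$ and $Y_\ee$ are written $y$ and $z$. The kernel $p(z|y)$ defined by \eqref{eq:couple} maps $p(y|X)$, $p(y|w)$ and $q_K(y)$ to $p(z|X)$, $p(z|w)$ and $q_K(z)$, respectively. Fix $\rho\in(\|A\|_2,1)$ and let $\alpha=(1-\sqrt\rho)/2$.

\subsection{Two Gaussian Inequalities}

We use reverse hypercontractivity in the following form.

\begin{fact}[{\cite{borell}, \cite[Theorem~1(ii)]{cdp}}]
\label{fact:borell}
Let $U,V$ be jointly Gaussian vectors, each with identity covariance, whose cross-covariance has spectral norm at most $1-t$, where $0<t<1$. Then for all measurable $f,g\ge0$,
\[
\E[f(U)g(V)]\ge\bigl(\E f(U)^t\bigr)^{1/t}\bigl(\E g(V)^t\bigr)^{1/t}.
\]
\end{fact}

It applies to jointly circularly symmetric complex vectors by taking real and imaginary parts.

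Call a positive finite function $h$ \emph{regular} if $\log h(v)+\|v\|^2/(1-\rho)$ is convex. Regularity is preserved by translations, positive multiples, powers in $(0,1]$ and geometric means. We also use that a mixture of exponentials of affine functions is log-convex.

\begin{lemma}
\label{lem:threshold}
Let $U,V$ be jointly circularly symmetric Gaussian vectors, up to their means, with identity covariances and cross-covariance of spectral norm at most $\rho$. Let $g$ be regular with $\E g(U)<\infty$, and let $\hat g(v)=\E[g(U)|V=v]$. Then there are $\theta\in\mathbb R$ and regular functions $h,\hat h$ with
\[
(e^{-\theta}g)^{2\alpha}\le h,\qquad(e^{\theta}/\hat g)^{2\alpha}\le\hat h,\qquad\E h(U)\le1,\qquad\E\hat h(V)\le1 .
\]
\end{lemma}

\begin{IEEEproof}
We may assume the means are zero. Define $\theta$ by $e^{2\alpha\theta}=\E g(U)^{2\alpha}$ and take $h=(e^{-\theta}g)^{2\alpha}$.

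Let $B=\E[VU^\dagger]$. With independent standard $N_1,N_2$, realize the pair through the Markov chain
\[
V'=\rho^{-1/2}BU+(I-BB^\dagger/\rho)^{1/2}N_1,\qquad V=\sqrt\rho\,V'+\sqrt{1-\rho}\,N_2 .
\]
Put $g'(V')=\E[g(U)|V']$, so that $\hat g(V)=\E[g'(V')|V]$. The cross-covariance of $U$ and $V'$ has norm at most $\sqrt\rho=1-2\alpha$. Hence Fact~\ref{fact:borell} gives
\[
1=\E\Bigl[\frac{g(U)}{g'(V')}\Bigr]\ge e^\theta\bigl(\E\,g'(V')^{-2\alpha}\bigr)^{1/(2\alpha)} .
\]
So $\hat h(v)=\E[(e^\theta/g'(V'))^{2\alpha}|V=v]$ has mean at most $1$, and $(e^\theta/\hat g)^{2\alpha}\le\hat h$ by Jensen's inequality.

Given $V=v$ we have $V'\sim\CN(\sqrt\rho\,v,(1-\rho)I)$. Thus $\hat h(v)e^{\rho\|v\|^2/(1-\rho)}$ is a mixture of exponentials of affine functions. It is log-convex and finite almost everywhere, hence everywhere. So $\hat h$ is regular.
\end{IEEEproof}

The next lemma says that a regular function cannot concentrate its mass near one level set of the information density. This is what keeps the loss in the converse at $O(1)$.

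\begin{lemma}
\label{lem:anti}
Fix $H$ and $c_0>0$. Let $K\in\cK_P$, $\|HX\|^2\ge c_0n$ and $Y=HX+N$. If $h$ is regular and $\E h(Y)\le1$, then
\[
\E\min\bigl\{1,\;h(Y)e^{-\alpha|i_K(X;Y)-u|}\bigr\}=O(n^{-1/2}),
\]
uniformly in $u\in\mathbb R$, $K$, $X$ and $h$.
\end{lemma}

\begin{IEEEproof}
Let $v=\Sigma^{-1}HX$ and $v_0=v/\|v\|$; note that $\|v\|\ge c\sqrt n$. By \eqref{eq:i}, the derivative of $i_K$ with respect to $N$ in the direction $v_0$ is
\[
2\|v\|-2\langle(I-\Sigma^{-1})v_0,N\rangle .
\]
The second term is normal with variance at most $2$. So the convex set $\mathcal G$ on which the derivative is at least $\|v\|$ has probability $1-O(1/n)$.

Fix a real line parallel to $v_0$, with arclength coordinate $\xi$. Let $f(\xi)$ be the product of $h$ and the density of $Y$ on this line. Then $\log f+c'\xi^2$ is convex, where $c'=1+1/(1-\rho)$. Hence for each $\xi_0$ there is a slope $l$ with
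\[
f(\xi)\ge f(\xi_0)\exp\bigl(l(\xi-\xi_0)-c'(\xi-\xi_0)^2\bigr).
\]
Integrating gives $\sup f\le\sqrt{c'/\pi}\int f$.

The line meets $\mathcal G$ in an interval on which $i_K$ increases at rate at least $\|v\|$. Therefore
\[
\int_{\mathcal G}f\,e^{-\alpha|i_K-u|}\,d\xi\le\frac{2\sup f}{\alpha\|v\|}=O(n^{-1/2})\int f\,d\xi .
\]
Integrate over all such lines and add the probability of the complement of $\mathcal G$.
\end{IEEEproof}

\subsection{A Common Threshold}

Fix a code with average error at most $\eps$ and average leakage at most $\delta$. Let $\varpi$ be a positive probability mass function on a finite set $\cN\subset\cK_P$.

\begin{prop}
\label{prop:threshold}
There are functions $\hat\eps(w,X)\ge0$ and $\hat\delta(w,X)\ge0$ with
\begin{equation}
\E\hat\eps\le\eps+n^{-1/2},\qquad\E\hat\delta\le\delta
\label{eq:means}
\end{equation}
and the following property. For every $(w,X)$ and $K\in\cN$ there is $\theta\in\mathbb R$ such that, with
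\[
u=\theta+\log M+\log\varpi(K)-\tfrac12\log n,\qquad i_+=i_K(X;Y_+),\qquad i_\ee=i_K(X;Y_\ee),
\]
and with probabilities conditional on $X$, we have for all $t\ge0$
\begin{equation}
\hat\eps\ge\Pr[i_+\le u-t]-e^{-\alpha t},\qquad\hat\delta\ge\Pr[i_\ee>\theta+t]-e^{-\alpha t}.
\label{eq:crude}
\end{equation}
Moreover, for fixed $c_0>0$,
\begin{equation}
\begin{aligned}
\hat\eps&\ge\Pr[i_+\le u]-O(n^{-1/2})&&\text{if }\|H_+X\|^2\ge c_0n,\\
\hat\delta&\ge\Pr[i_\ee>\theta]-O(n^{-1/2})&&\text{if }\|H_\ee X\|^2\ge c_0n .
\end{aligned}
\label{eq:sharp}
\end{equation}
\end{prop}

\begin{IEEEproof}
Let $p(z)$ be the density of $Y_\ee$ under the code, and put
\[
\tilde q_K(y)=q_K(y)\int p(z|y)\frac{p(z)}{q_K(z)}\,dz,\qquad\tilde q=\sum_{K\in\cN}\varpi(K)\tilde q_K .
\]
These are probability densities. Define
\[
\hat\eps=\Pr\bigl[p(Y_+|w)<n^{-1/2}M\tilde q(Y_+)\,\big|\,w,X\bigr],\qquad
\hat\delta=\E\Bigl[\Bigl(1-\frac{p(Y_\ee)}{p(Y_\ee|w)}\Bigr)^{\!+}\Big|\,w,X\Bigr].
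\]
The mean of $\hat\delta$ is the average leakage. If $\mathcal D_w$ are the decoding sets, the event in $\hat\eps$ occurs together with correct decoding with probability at most $\frac1M\sum_w\int_{\mathcal D_w}n^{-1/2}M\tilde q\le n^{-1/2}$. This proves \eqref{eq:means}.

Now fix $w$, $X$ and $K$. We apply Lemma~\ref{lem:threshold} conditionally on $X$, once in each direction.

For $(U,V)=(Y_+,Y_\ee)$ take
\[
g_1(y)=\frac{p(y|w)}{p(y|X)},\qquad\text{so that}\qquad\hat g_1(z)=\frac{p(z|w)}{p(z|X)} .
\]
The function $g_1$ is log-convex and has mean $1$.

For $(U,V)=(Y_\ee,Y_+)$ take
\[
g_2(z)=\frac{p(z)}{q_K(z)},\qquad\text{so that}\qquad\hat g_2(y)=\frac{\tilde q_K(y)}{q_K(y)} .
\]
The function $g_2$ is regular, because $p(z)e^{\|z\|^2}$ and $1/q_K(z)$ are log-convex. Its mean is finite, because $p(z|X)/q_K(z)$ grows at most exponentially in $\|z\|$, while $p(z)$ has Gaussian tails by the power constraint.

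Let $(\theta_j,h_j,\hat h_j)$, $j=1,2$, be given by the lemma, and set
\[
\theta=\theta_2-\theta_1,\qquad h_+=(h_1\hat h_2)^{1/2},\qquad h_\ee=(\hat h_1h_2)^{1/2}.
\]
The functions $h_+$ and $h_\ee$ are regular, and have conditional mean at most $1$ by the Cauchy--Schwarz inequality. They satisfy
\begin{align}
h_+(y)&\ge\Bigl(e^\theta\frac{g_1(y)}{\hat g_2(y)}\Bigr)^{\alpha}=\Bigl(e^{\theta-i_+}\frac{p(y|w)}{\tilde q_K(y)}\Bigr)^{\alpha},\label{eq:hplus}\\
h_\ee(z)&\ge\Bigl(e^{-\theta}\frac{g_2(z)}{\hat g_1(z)}\Bigr)^{\alpha}=\Bigl(e^{i_\ee-\theta}\frac{p(z)}{p(z|w)}\Bigr)^{\alpha}.\label{eq:he}
\end{align}
Outside the event defining $\hat\eps$ we have $p(y|w)\ge n^{-1/2}M\varpi(K)\tilde q_K(y)$, so \eqref{eq:hplus} gives $h_+\ge e^{\alpha(u-i_+)}$. Hence
\[
\Pr[i_+\le u-t]\le\hat\eps+\E\bigl[\one\{i_+\le u-t\}\min\{1,h_+e^{-\alpha(u-i_+)}\}\bigr].
\]
For $x>0$ we have $1\le(1-x)^++\min\{1,x^\alpha\}$. Taking $x=p(z)/p(z|w)$ and using \eqref{eq:he},
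\[
\Pr[i_\ee>\theta+t]\le\hat\delta+\E\bigl[\one\{i_\ee>\theta+t\}\min\{1,h_\ee e^{-\alpha(i_\ee-\theta)}\}\bigr].
\]
Both expectations are at most $e^{-\alpha t}$, which gives \eqref{eq:crude}. Taking $t=0$ and using Lemma~\ref{lem:anti} gives \eqref{eq:sharp}.
\end{IEEEproof}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:main}}

We prove the upper bound with $S$ given by the first line of \eqref{eq:S} when $\sigma_\ee>0$, and by the second line whenever $\sigma_\ee=0$. In the latter case we also allow $\delta=0$. This covers the third line too. Indeed, if $C=C_0$, then $\oK$ is also optimal for the channel $(H_\rr,0)$, on which every code has zero leakage.

For a constant $c_*$ to be chosen, put
\[
\eps_n=\eps+c_*n^{-1/2},\qquad\delta_n=\delta+c_*n^{-1/2},\qquad S_n=S(\eps_n,\delta_n).
\]
Since $S$ is locally Lipschitz, it suffices to rule out, for large $n$, a code with
\begin{equation}
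\log M\ge nC+\sqrt n\,S_n+\tfrac12\log n .
\label{eq:suppose}
\end{equation}
If $\sigma_\ee>0$, let $\mu$ be given by Lemma~\ref{lem:line} at $(\eps_n,\delta_n)$. If $\sigma_\ee=0$, let $\mu=\eps_n/(1-\delta_n)$. In both cases $\tau=\eps_n+\mu\delta_n\le\min\{1,\mu\}$.

\begin{claim}
\label{claim:point}
Assume \eqref{eq:suppose}. For a suitable choice of $(\cN,\varpi)$ there is $c_1$, not depending on $c_*$, such that for large $n$ and all $(w,X)$,
\begin{equation}
(\hat\eps+c_1n^{-1/2})+\mu(\hat\delta+c_1n^{-1/2})\ge\tau .
\label{eq:point}
\end{equation}
\end{claim}

Averaging \eqref{eq:point} and using \eqref{eq:means} gives a contradiction once $c_*>c_1+1$. So only the claim remains.

\begin{IEEEproof}[Proof of Claim~\ref{claim:point}]
The constants below depend on $S_n$ only through the bound $|S_n|\le|S|+1$, valid for large $n$, and so not on $c_*$. Since $\tau\le\min\{1,\mu\}$, inequality \eqref{eq:point} holds whenever $\hat\eps$ or $\hat\delta$ is at least $1-O(n^{-1/2})$.

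We use a weighted net, as in \cite{tt-dmc}. Let $\cN$ be a maximal $n^{-1/2}$-separated subset of $\cK_P$, and let $\varpi(K)$ be proportional to $\exp(-\frac\kappa4n\|K-\oK\|^2)$. At most $(2j+1)^{\Nt^2}$ points of $\cN$ lie within $j/\sqrt n$ of $\oK$, so the normalizing sum is $O(1)$.

Given $X$, let $d=\|K_X-\oK\|$ and choose $K\in\cN$ with $\|K-K_X\|\le n^{-1/2}$. Then
\[
\log\varpi(K)\ge-\tfrac\kappa2nd^2-O(1).
\]
Let $(m_+,s_+)$ and $(m_\ee,s_\ee)$ be given by \eqref{eq:ms}. By Taylor's theorem and Lemma~\ref{lem:enh}(c),
\[
m_+-m_\ee=F(K)+\langle\nabla F(K),K_X-K\rangle\le C-\kappa d^2+O(1/n).
\]
Take $\theta,u$ from Proposition~\ref{prop:threshold} and put $x=u-nm_+$ and $\omega=nm_\ee-\theta$. The threshold cancels in the sum, and \eqref{eq:suppose} gives
\begin{equation}
x+\omega\ge\sqrt n\,S_n+\tfrac\kappa2nd^2-O(1).
\label{eq:key}
\end{equation}
Choose $d_0,c_0>0$ so that $d\le d_0$ implies $\|H_+X\|^2\ge c_0n$, and also $\|H_\ee X\|^2\ge c_0n$ if $\sigma_\ee>0$. For $d\le d_0$, \eqref{eq:ms} and Lemma~\ref{lem:enh}(b) give $s_+\ge c$ and $|s_+-\sigma_\rr|=O(d+n^{-1/2})$. The same holds for $s_\ee$ and $\sigma_\ee$ if $\sigma_\ee>0$.

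\emph{Case I: $d>d_0$.} By \eqref{eq:key}, $x\ge cn$ or $\omega\ge cn$. Use \eqref{eq:crude} with $t=cn/2$. As both variances are $O(n)$, Chebyshev's inequality shows that $\hat\eps$ or $\hat\delta$ is at least $1-O(1/n)$.

\emph{Case II: $d\le d_0$ and $\sigma_\ee>0$.} Put
\[
a=\max\Bigl\{\frac{x}{s_+\sqrt n},-\sqrt{\log n}\Bigr\},\qquad b=\max\Bigl\{\frac{\omega}{s_\ee\sqrt n},-\sqrt{\log n}\Bigr\}.
\]
Since $\Phi(-\sqrt{\log n})\le n^{-1/2}$, \eqref{eq:sharp} and Lemma~\ref{lem:be} give
\[
\hat\eps\ge\Phi(a)-O(n^{-1/2}),\qquad\hat\delta\ge\Phi(b)-O(n^{-1/2}).
\]
We are done if $a$ or $b$ exceeds $\sqrt{\log n}$. Otherwise, by \eqref{eq:key},
\begin{align*}
\sqrt n(\sigma_\rr a+\sigma_\ee b-S_n)&\ge\tfrac\kappa2nd^2-O\bigl((1+\sqrt n\,d)(|a|+|b|)\bigr)-O(1)\\
&\ge-O(1+a^2+b^2).
\end{align*}
So for a large constant $c$, the numbers $a'=a+c(1+a^2)/\sqrt n$ and $b'=b+c(1+b^2)/\sqrt n$ satisfy $\sigma_\rr a'+\sigma_\ee b'\ge S_n$. By \eqref{eq:line}, $\Phi(a')+\mu\Phi(b')\ge\tau$.

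Since $|a|\le\sqrt{\log n}$, we have $\phi\le2\phi(a)$ on $[a,a']$. As $(1+a^2)\phi(a)$ is bounded, $\Phi(a')\le\Phi(a)+O(n^{-1/2})$. The same holds for $b$, and \eqref{eq:point} follows.

\emph{Case III: $d\le d_0$ and $\sigma_\ee=0$.} Here $\tau=\mu=\Phi(S_n/\sigma_\rr)\ge\eps$. If $\omega\le\frac\kappa4nd^2+t$ for some $t\ge0$, then \eqref{eq:key} gives
\[
\frac{x}{s_+\sqrt n}\ge\frac{S_n}{\sigma_\rr}+c\sqrt n\,d^2-O(d)-O\Bigl(\frac{1+t}{\sqrt n}\Bigr)\ge\frac{S_n}{\sigma_\rr}-O\Bigl(\frac{1+t}{\sqrt n}\Bigr),
\]
and therefore
\begin{equation}
\hat\eps\ge\mu-O\bigl((1+t)/\sqrt n\bigr).
\label{eq:III}
\end{equation}
This settles the range $\omega\le4/\alpha$. For $\omega>4/\alpha$, \eqref{eq:crude} and Lemma~\ref{lem:be} give
\begin{equation}
\hat\delta\ge\Pr[i_\ee>nm_\ee-\omega/2]-e^{-\alpha\omega/2}\ge\tfrac14 ,
\label{eq:IIIb}
\end{equation}
the probability being $1$ if $s_\ee=0$. If also $\omega\le\frac\kappa4nd^2+n^{2/5}$, then \eqref{eq:III} and \eqref{eq:IIIb} give $\hat\eps+\mu\hat\delta\ge\frac54\mu-o(1)\ge\tau$.

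Finally, let $\omega>\frac\kappa4nd^2+n^{2/5}$. Then $\omega\ge c(nd^2)^{1/4}(n^{2/5})^{3/4}=cn^{1/20}\sqrt{nd}$. Since $H_\ee\oK=0$, \eqref{eq:ms} gives $s_\ee\sqrt n=O(1+\sqrt{nd})$. Thus $\omega\ge cn^{1/20}s_\ee\sqrt n$. The first inequality in \eqref{eq:IIIb} and Lemma~\ref{lem:be} now give $\hat\delta\ge1-O(n^{-1/2})$.
\end{IEEEproof}

\section{Achievability Analysis}
\label{sec:ach}

\subsection{The Code Ensemble}

In general $\oK$ maximizes neither $I_\rr$ nor $I_\ee$. Fluctuations of $K_X$ of order $n^{-1/2}$ would then add to both dispersions, so we control the whole matrix $K_X$ and not only its trace.

Fix a nonzero $K\in\cK_P$ and write $K=TT^\dagger$, where $T$ has $k$ columns. Let $\gamma$ be the law of a standard $k\times n$ matrix $U$, and let
\[
\cF=\{U:(n-1)I\preceq UU^\dagger\preceq nI\}.
\]
Let $\nu$ be the law of $X=TU$ under $\gamma(\cdot|\cF)$. Every such $X$ has $K_X\in\cK_P$ and $\|K_X-K\|=O(1/n)$.

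Consider a channel $H$ with $HT\ne0$, and write $i=i_K$. By Lemma~\ref{lem:be}, uniformly in $a$ and in these $X$,
\begin{equation}
\Pr\bigl[i(X;Y)\le nI_H(K)+a\sqrt{nV_H(K)}\,\big|\,X\bigr]=\Phi(a)+O(n^{-1/2}).
\label{eq:be2}
\end{equation}
Put $\zeta(y)=1+\|yy^\dagger-n\Sigma\|/\sqrt n$, and call $y$ \emph{typical} if $\zeta(y)\le n^{1/4}$. Under $q_K$, and under each $p(\cdot|X)$, the matrix $YY^\dagger$ has mean $n\Sigma+O(1)$ and entries of variance $O(n)$. Hence under these laws
\begin{equation}
\E\zeta(Y)^2=O(1),\qquad\Pr[Y\text{ is not typical}]=O(n^{-1/2}).
\label{eq:zeta}
\end{equation}
For each $y$ define a measure on $\mathbb R$ by
\[
\Lambda_y(J)=\E_\nu\bigl[e^{i(X;y)}\one\{i(X;y)\in J\}\bigr].
\]
The following estimates are proved in Appendix~\ref{app:post}.

\begin{lemma}
\label{lem:post}
Fix $b_0>0$. There is $c_2>0$ such that, for all typical $y$ and all $t\in\mathbb R$,
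\[
\Lambda_y([t,t+1])\le c_2n^{-1/2},\qquad\Lambda_y\bigl((nI_H(K)+b_0\sqrt n,\infty)\bigr)\ge e^{-c_2\zeta(y)^2}.
\]
\end{lemma}

\subsection{The Basic Code}

\begin{prop}
\label{prop:code}
Fix $K\in\cK_P$ with $I_\rr(K)>I_\ee(K)$. Uniformly for $|a|\le\sqrt{\log n}$ and bounded $b$, there is a code with codewords in the support of $\nu$ and
\[
\log M\ge n[I_\rr(K)-I_\ee(K)]+a\sqrt{nV_\rr(K)}+b\sqrt{nV_\ee(K)}+\tfrac12\log n-O(1),
\]
in which every message has error at most $\Phi(a)+O(n^{-1/2})$ and leakage at most $\Phi(b)+O(n^{-1/2})$. If $H_\ee K=0$, the leakage is zero.
\end{prop}

The reliability argument follows \cite{ppv,tt-awgn}. The secrecy argument refines the truncation method of \cite{hayashi} so that no logarithmic term is lost, and uses concentration as in \cite{ysp}.

\begin{IEEEproof}
Put
\[
t_\rr=nI_\rr(K)+a\sqrt{nV_\rr(K)},\qquad t_\ee=nI_\ee(K)-b\sqrt{nV_\ee(K)},
\]
and let $L=\lceil e^{t_\ee}\rceil$ and $M_0=\lfloor\sqrt n\,e^{t_\rr}/L\rfloor$. For each of $M_0$ messages draw $L$ codewords independently from $\nu$. The encoder picks one of the $L$ codewords uniformly. We shall keep at least half of the messages, which gives the stated size.

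\emph{Reliability.} The decoder picks a codeword maximizing $i(\cdot\,;Y_\rr)$. For typical $y$, Lemma~\ref{lem:post} gives
\[
\nu\{X:i(X;y)\ge t\}=\int_{[t,\infty)}e^{-t'}\Lambda_y(dt')=O(e^{-t}n^{-1/2}).
\]
Call it an \emph{excess error} if decoding fails although the transmitted codeword has $i>t_\rr$. By the union bound and \eqref{eq:zeta}, its probability over the ensemble is at most
\[
O(n^{-1/2})+O(1)\,\E\bigl[e^{t_\rr-i}\one\{i>t_\rr\}\bigr].
\]
This is $O(n^{-1/2})$, since by \eqref{eq:be2} each unit interval carries probability $O(n^{-1/2})$. Apply Markov's inequality twice. With probability at least $1/2$, at least half of the messages have excess error probability $O(n^{-1/2})$. We keep these messages. By \eqref{eq:be2} their error is at most $\Phi(a)+O(n^{-1/2})$.

\emph{Secrecy.} If $H_\ee K=0$ there is nothing to prove. Otherwise $L$ grows exponentially in $n$. From now on $i$, $q=q_K$, $\zeta$ and $\Lambda$ refer to $H_\ee$. Apply Lemma~\ref{lem:post} with $b_0$ so large that $t_\ee\le nI_\ee(K)+b_0\sqrt n$. Put $t(z)=t_\ee-c_2\zeta(z)^2$ for typical $z$ and $t(z)=-\infty$ otherwise, and split
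\[
p(z|X)=p_1(z|X)+p_2(z|X),\qquad p_1(z|X)=p(z|X)\one\{i(X;z)\le t(z)\}.
\]
Let $\bar p,\bar p_1,\bar p_2$ be the averages under $\nu$. For a set $\cA$ of messages, let $p^\cA,p_1^\cA,p_2^\cA$ be the averages over its $|\cA|L$ codewords. Then
\begin{equation}
\E\TV(p^\cA,\bar p)\le\int\bar p_2+\int\E\,(p_1^\cA-\bar p_1-\bar p_2)^+ .
\label{eq:split}
\end{equation}
By \eqref{eq:be2}, \eqref{eq:zeta} and the first bound of Lemma~\ref{lem:post},
\[
\int\bar p_2\le\Phi(b)+O(n^{-1/2})+\int_{\rm typical}q(z)\,\Lambda_z\bigl((t(z),t_\ee]\bigr)\,dz\le\Phi(b)+O(n^{-1/2}).
\]
The second integrand in \eqref{eq:split} vanishes unless $z$ is typical. For typical $z$, Lemma~\ref{lem:post} gives $\bar p_2\ge qe^{-c_2\zeta^2}$ and
\[
\var p_1^\cA(z)\le\frac{q^2}{L}\int_{(-\infty,t(z)]}e^{t'}\Lambda_z(dt')=O\bigl(q^2e^{-c_2\zeta^2}n^{-1/2}\bigr).
\]
Since $(x-x')^+\le x^2/(4x')$ for $x'>0$, that integrand is at most $\var p_1^\cA/(4\bar p_2)=O(qn^{-1/2})$. Thus, for every nonempty $\cA$,
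\begin{equation}
\E\TV(p^\cA,\bar p)\le\Phi(b)+O(n^{-1/2}).
\label{eq:small}
\end{equation}

If $|\cA|\ge M_0/2$, use \eqref{eq:split} with the constant threshold $t(z)=t_\ee+n^{2/3}$ instead. Then $\int\bar p_2=O(n^{-1/2})$ and $\var p_1^\cA\le e^{n^{2/3}}q\bar p/|\cA|$. As $\int\sqrt{q\bar p}\le1$ and $M_0$ grows exponentially,
\begin{equation}
\E\TV(p^\cA,\bar p)=O(n^{-1/2})\qquad\text{for }|\cA|\ge M_0/2 .
\label{eq:large}
\end{equation}

Changing one codeword changes $\TV(p^\cA,\bar p)$ by at most $1/(|\cA|L)$. By McDiarmid's inequality this distance exceeds its mean by $n^{-1/2}$ with probability at most $e^{-2|\cA|L/n}$. The sum of these probabilities over all nonempty $\cA$ is at most $\sum_{j\ge1}(M_0e^{-2L/n})^j=o(1)$.

So some codebook satisfies the reliability conclusion, together with \eqref{eq:small} and \eqref{eq:large} without expectations and for all $\cA$ at once. If $\cA$ is the set of kept messages, each $w\in\cA$ has leakage
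\[
\TV(p^{\{w\}},p^\cA)\le\TV(p^{\{w\}},\bar p)+\TV(p^\cA,\bar p)\le\Phi(b)+O(n^{-1/2}).
\]
\end{IEEEproof}

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:main}}

If $C=C_0$, apply Proposition~\ref{prop:code} with $K=\oK$ and $a=\Phi^{-1}(\eps)-cn^{-1/2}$ for a large $c$.

If $C<C_0$, we randomize between two codes; related trade-offs between error and leakage appear in \cite{htw,ysp}. Let $\beta$ be the maximizer in \eqref{eq:S} if $\sigma_\ee>0$, and $\beta=\delta$ otherwise. The \emph{secret code} is that of Proposition~\ref{prop:code} with $K=\oK$ and
\[
a=\Phi^{-1}\Bigl(\frac{\eps}{1-\beta}\Bigr)-\frac c{\sqrt n},\qquad b=\Phi^{-1}\Bigl(\frac{\delta-\beta}{1-\beta}\Bigr)-\frac c{\sqrt n},
\]
where we take $b=0$ if $\sigma_\ee=0$. Its size $M$ meets the lower bound in \eqref{eq:main}.

By continuity there is $K_0\in\cK_P$ with $I_\rr(K_0)>C$ and $I_\rr(K_0)\ne I_\rr(\oK)$. Apply the proposition to the channel $(H_\rr,0)$ with $K=K_0$ and $a=-\sqrt{\log n}$. This gives more than $M$ messages, each with error $O(n^{-1/2})$. Keep $M$ of them as the \emph{open code}.

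Independently of the message, the sender uses the open code with probability $\beta$ and the secret code otherwise. Since $H_\rr K_0H_\rr^\dagger\ne H_\rr\oK H_\rr^\dagger$, by \eqref{eq:zeta} the receiver can tell from $Y_\rr Y_\rr^\dagger$ which code was used, with error $O(1/n)$. So every message has error at most $(1-\beta)\Phi(a)+O(n^{-1/2})$.

By convexity of $\TV$, every message has leakage at most $\beta+(1-\beta)\Phi(b)+O(n^{-1/2})$ if $\sigma_\ee>0$, and at most $\beta$ if $\sigma_\ee=0$. For large $c$ the error and leakage are at most $\eps$ and $\delta$. This completes the proof of Theorem~\ref{thm:main}.\hfill\IEEEQEDclosed

\section{Analysis Under the Expected Power Constraint}
\label{sec:expected}

We now prove Theorem~\ref{thm:expected}. The functions $C(\cdot)\le C_0(\cdot)$ are continuous and nondecreasing, and vanish only at $0$. Hence $0<P_0(R)\le P_\mathrm{s}(R)$.

\subsubsection*{Achievability}
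Assume \eqref{eq:expected}. Theorem~\ref{thm:main} and a diagonal argument give codes of rate $R-o(1)$ and power $P_\mathrm{s}(R)$ with vanishing error and leakage. Applied to $(H_\rr,0)$, they give open codes of rate $R-o(1)$ and power $P_0(R)$ with vanishing error. Delete messages so that both codes have the same size; this at most doubles the maximal leakage.

The sender stays silent with probability $\eps$, uses the open code with probability $\delta$, and uses the secret code otherwise. A prefix of $\lceil\sqrt n\rceil$ repeated symbols, sent with the power of the chosen code and with opposite signs for the two codes, tells them apart with vanishing error. The expected power is at most the left side of \eqref{eq:expected}. The error and leakage are at most $\eps+o(1)$ and $\delta+o(1)$.

\subsubsection*{Converse}
We apply the hypothesis testing argument of \cite{htw} to the codewords of low power. Fix $0<P'<P_\mathrm{s}(R)$ and $\eta>0$ with $C(P')+2\eta<R$. Use Lemma~\ref{lem:enh} at power $P'$ and the coupling \eqref{eq:couple}, and define $i_+,i_\ee$ with $K$ equal to the corresponding $\oK$. Let
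\[
\mathcal B=\{\hat w=w,\ p(Y_\ee|w)\le e^{n\eta}p(Y_\ee)\}.
\]
The second condition fails with probability at most the average leakage plus $e^{-n\eta}$. By Markov's inequality, that probability is also at most $(I(w;Y_\ee)+1)/(n\eta)$. So $\Pr[\mathcal B]\ge1-\eps-\delta-o(1)$ under either secrecy criterion.

With $q_K(y|z)=q_K(y)p(z|y)/q_K(z)$ we have
\[
\E[\one_{\mathcal B}\,e^{i_\ee-i_+}]=\frac1M\sum_w\iint\one_{\mathcal B}\;p(z|w)\,q_K(y|z)\,dy\,dz\le\frac{e^{n\eta}}M .
\]
If $\tr K_X\le P'$, then by Lemmas~\ref{lem:enh}(c) and~\ref{lem:be} the variable $i_+-i_\ee$ has conditional mean at most $nC(P')$ and conditional variance $O(n)$. Hence
\[
\Pr[\mathcal B,\ \tr K_X\le P']\le o(1)+e^{n(C(P')+2\eta)}/M=o(1),
\]
and so $\Pr[\tr K_X>P']\ge1-\eps-\delta-o(1)$.

The same argument for $(H_\rr,0)$ gives $\Pr[\tr K_X>P'']\ge1-\eps-o(1)$ for $0<P''<P_0(R)$. Taking $P''\le P'$, the power constraint yields
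\[
P\ge P''(1-\eps)+(P'-P'')(1-\eps-\delta)=(1-\eps-\delta)P'+\delta P'' .
\]
Letting $P'\uparrow P_\mathrm{s}(R)$ and $P''\uparrow P_0(R)$ gives \eqref{eq:expected}.\hfill\IEEEQEDclosed

\section{Concluding Remarks}
\label{sec:concl}

Theorem~\ref{thm:main} gives every unbounded term of $\log M^*$ for the MIMOME channel under a sum-power constraint on the codewords. The $O(1)$ term is not identified, and our constants are not meant for numerical use at short blocklengths. Under the expected power constraint we have found only the first-order term.

The sum-power constraint enters through the multiplier $\lambda I$, which makes the enhanced channel strictly degraded. Under per-antenna or covariance constraints the multiplier can be singular. Then $\|A\|_2$ can equal $1$, and Lemma~\ref{lem:threshold} no longer applies. Those constraints, and nondegraded discrete channels, need a further idea.

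\appendices

\section{Proof of Lemma~\ref{lem:enh}}
\label{app:enh}

For $G,K\succeq0$ let $D_K(G)=G(I+KG)^{-1}=(I+GK)^{-1}G\succeq0$. With $G=H^\dagger H$, this is the gradient of $I_H(K)=\log\det(I+KG)$.

We first show that, for $G,G'\succeq0$,
\begin{equation}
D_K(G')-D_K(G)\ \text{ has the same inertia as }\ G'-G .
\label{eq:inertia}
\end{equation}
Put $G_t=G+t(G'-G)$. For $0<t\le1$,
\[
t^{-1}[D_K(G_t)-D_K(G)]=(I+G_tK)^{-1}(G'-G)(I+KG)^{-1}.
\]
The right side is a continuous Hermitian family of constant rank on $[0,1]$, so its inertia is constant. At $t=0$ it is congruent to $G'-G$. This proves \eqref{eq:inertia}.

Let $G_\rr=H_\rr^\dagger H_\rr$ and $G_\ee=H_\ee^\dagger H_\ee$. The first-order conditions at $\oK$ give $\lambda\ge0$ and $\Psi\succeq0$ with
\[
D_{\oK}(G_\rr)-D_{\oK}(G_\ee)+\Psi=\lambda I,\qquad\Psi\oK=0,\qquad\lambda(\tr\oK-P)=0 .
\]
Append the rows of $\Psi^{1/2}$ to $H_\rr$, so that $G_+=H_+^\dagger H_+=G_\rr+\Psi$. Then $\oK G_+=\oK G_\rr$. Since $I_H(\oK)$ and $V_H(\oK)$ depend only on the eigenvalues of $\oK H^\dagger H$, this gives the equalities in (b), and $F(\oK)=C$.

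Also $D_{\oK}(G_+)=D_{\oK}(G_\rr)+\Psi$, so $\nabla F(\oK)=\lambda I$. If $\lambda=0$, then \eqref{eq:inertia} gives $G_+=G_\ee$ and $C=0$, which is excluded. Hence $\lambda>0$, $\tr\oK=P$, and $G_+\succ G_\ee$ by \eqref{eq:inertia}.

The matrix $A=H_\ee G_+^{-1}H_+^\dagger$ satisfies $AH_+=H_\ee$ and $AA^\dagger=H_\ee G_+^{-1}H_\ee^\dagger\prec I$, which is (a). The ordered eigenvalues of $\oK^{1/2}G_+\oK^{1/2}$ dominate those of $\oK^{1/2}G_\ee\oK^{1/2}$, and the two lists differ because $C>0$. As $1-(1+x)^{-2}$ is strictly increasing, the inequality in (b) follows.

Finally, for $K\in\cK_P$ put $D=D_K(G_\ee)$ and $E=D_K(G_+)-D$. By \eqref{eq:inertia} and compactness, $E\succeq cI$ on $\cK_P$. The second derivative of $F$ in a Hermitian direction $\Delta$ is
\[
-\tr\bigl[((D+E)\Delta)^2\bigr]+\tr\bigl[(D\Delta)^2\bigr]=-\tr(E\Delta E\Delta)-2\tr(E\Delta D\Delta)\le-c^2\|\Delta\|^2 .
\]
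Together with $\langle\nabla F(\oK),K-\oK\rangle=\lambda(\tr K-P)\le0$, this proves (c).\hfill\IEEEQEDclosed

\section{Proof of Lemma~\ref{lem:line}}
\label{app:line}

Define $a=a(\beta)$ and $b=b(\beta)$ by $\Phi(a)=\eps/(1-\beta)$ and $\Phi(-b)=(1-\delta)/(1-\beta)$. Then $a<-b$, and the objective in \eqref{eq:S} is $\psi=\sigma_\rr a+\sigma_\ee b$.

As $\beta\uparrow\delta$ we have $\psi\to-\infty$, locally uniformly in $(\eps,\delta)$. So locally the maximum can be taken over a fixed compact interval on which $\psi$ is smooth in $(\beta,\eps,\delta)$. Hence $S$ is locally Lipschitz.

The function $\chi(x)=\Phi(x)/\phi(x)=\int_0^\infty e^{xt-t^2/2}\,dt$ is strictly convex, and
\[
(1-\beta)\psi'=\sigma_\rr\chi(a)-\sigma_\ee\chi(-b).
\]
At a zero of $\psi'$ we get $(1-\beta)^2\psi''=\sigma_\rr\chi(a)[\chi'(a)-\chi'(-b)]<0$. So the maximizer is unique, and it is $0$ exactly when $\psi'(0)\le0$. This is \eqref{eq:nomix}.

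From now on let $\beta,a,b$ be the optimal values, and put
\[
\mu=\frac{\sigma_\ee\phi(a)}{\sigma_\rr\phi(b)},\qquad f(t)=\Phi\Bigl(\frac{S+t}{\sigma_\rr}\Bigr)+\mu\,\Phi\Bigl(-\frac t{\sigma_\ee}\Bigr),\qquad t_*=-\sigma_\ee b .
\]
Then $f'(t_*)=0$, $f(-\infty)=\mu$ and $f(\infty)=1$. Moreover
\[
f(t_*)-\mu=\frac{\phi(a)}{\sigma_\rr}\bigl[\sigma_\rr\chi(a)-\sigma_\ee\chi(-b)\bigr]\le0,
\]
with equality if $\beta>0$.

Since $\sigma_\rr>\sigma_\ee$, the derivative $f'$ has the sign of a quadratic with positive leading coefficient. At its smaller root, or at a double root, we would have $f>f(-\infty)=\mu$. So $t_*$ is the larger root, and $f(t_*)\le f(-\infty)$ makes it a global minimizer. Finally,
\[
\min f=(1-\beta)f(t_*)+\beta\mu=\eps+\mu\delta .
\]
This gives $\eps+\mu\delta\le\min\{1,\mu\}$ and, as $\Phi$ is increasing, \eqref{eq:line}.\hfill\IEEEQEDclosed

\section{Proof of Lemma~\ref{lem:post}}
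\label{app:post}

If $W$ is a standard $k\times l$ matrix with $l\in\{n-k,n\}$, then $WW^\dagger$ has the complex Wishart density
\[
f_l(\Omega)=\frac{(\det\Omega)^{l-k}e^{-\tr\Omega}}{\pi^{k(k-1)/2}\prod_{j=1}^k(l-j)!},\qquad\Omega\succ0 .
\]
Its maximum is at $(l-k)I$. Stirling's formula and a Taylor expansion of $\log f_l$ about this point give
\begin{equation}
\sup f_l\asymp n^{-k^2/2},\qquad f_l(\Omega)\ge c\,n^{-k^2/2}e^{-O(\|\Omega-nI\|^2/n)}\quad\text{if }\|\Omega-nI\|\le n/2 .
\label{eq:wishart}
\end{equation}
In particular, $\gamma(\cF)\asymp n^{-k^2/2}$.

Put $B=HT$, $\Gamma=(I+B^\dagger B)^{-1}$ and $R=\Gamma^{1/2}B^\dagger y$. Under the prior $\gamma$, the output density is $q_K$. So $e^{i(TU;y)}$ is the density, relative to $\gamma$, of the posterior law $\gamma_y$ of $U$, and
\begin{equation}
\Lambda_y(J)=\gamma_y(\cF\cap\{i\in J\})/\gamma(\cF).
\label{eq:Lambda}
\end{equation}
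Under $\gamma_y$ we have $U=\Gamma^{1/2}(R+W)$ with $W$ standard.

Write $\zeta=\zeta(y)\le n^{1/4}$. Since $\Gamma^{1/2}B^\dagger\Sigma B\Gamma^{1/2}=B^\dagger B$,
\begin{equation}
RR^\dagger=nB^\dagger B+O(\zeta\sqrt n),\qquad\|R\|\asymp\sqrt n .
\label{eq:R}
\end{equation}
Multiplying $y$ and $U$ on the right by a unitary matrix, we may assume $R=[R_1\ \ 0]$ with $R_1$ of size $k\times k$. Split $W=[W_1\ \ W_2]$ in the same way. From \eqref{eq:i} and $I-\Sigma^{-1}=B\Gamma B^\dagger$, on $\cF$ we have
\begin{align}
i&=nI_H(K)+\|R\|^2+2\langle R_1,W_1\rangle-\|BU\|^2\notag\\
&=nI_H(K)+\bigl(\|R\|^2-n\|B\|^2\bigr)+2\langle R_1,W_1\rangle+O(1).
\label{eq:ipost}
\end{align}
The term in parentheses depends only on $y$ and is $O(\zeta\sqrt n)$.

Given $W_1$, the event $\cF$ says that $\Omega_0-\Gamma^{-1}\preceq W_2W_2^\dagger\preceq\Omega_0$, where by \eqref{eq:R}
\begin{equation}
\Omega_0=n\Gamma^{-1}-(R_1+W_1)(R_1+W_1)^\dagger=nI+O\bigl((\zeta+\|W_1\|)\sqrt n+\|W_1\|^2\bigr).
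\label{eq:Omega}
\end{equation}
Thus $W_2W_2^\dagger$ must lie in a translate of a fixed bounded set of positive volume.

For the first bound of the lemma, \eqref{eq:wishart} gives $\gamma_y(\cF|W_1)=O(n^{-k^2/2})$. By \eqref{eq:ipost}, on $\cF$ the condition $i\in[t,t+1]$ confines $2\langle R_1,W_1\rangle$ to an interval of length $O(1)$. This variable is normal with variance $2\|R\|^2\asymp n$, so the interval has probability $O(n^{-1/2})$. Now use \eqref{eq:Lambda}.

For the second bound, restrict $W_1$ to the unit ball about $c'\zeta R_1/\|R_1\|$, with $c'$ a large constant. This ball has probability at least $e^{-O(\zeta^2)}$. On it, $\cF$ implies $i>nI_H(K)+b_0\sqrt n$, by \eqref{eq:R} and \eqref{eq:ipost}. On it we also have $\Omega_0=nI+O(\zeta\sqrt n)$ by \eqref{eq:Omega}, so \eqref{eq:wishart} gives $\gamma_y(\cF|W_1)\ge n^{-k^2/2}e^{-O(\zeta^2)}$. Here constant factors are absorbed using $\zeta\ge1$. Substituting in \eqref{eq:Lambda} completes the proof.\hfill\IEEEQEDclosed

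\end{document}
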